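\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\ba}{\mathbf a}
\newcommand{\Lt}{(\!(t)\!)}
\newcommand{\an}{\mathrm{an}}

\title{Bounding solutions over $\Fq\Lt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

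\begin{document}

\maketitle
\begin{abstract}
We show that a system of polynomial equations and valuation inequalities
over a perfect field $k$, if solvable in $k\Lt$, has an algebraic solution
of degree $(2d)^{2^{O(n)}}$, where $n$ is the number of variables and $d$
the degree. It follows that Hilbert's tenth problem over $\Fq\Lt$, with
coefficients in $\Fq$, can be solved in nondeterministic doubly
exponential time.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deciding whether a polynomial system has a solution in a local field is
much harder in positive characteristic than in characteristic zero, where
the work of Ax, Kochen and Ershov applies. For the field $\Fq\Lt$, the
main steps so far are the following:
\begin{itemize}
\item Greenberg \cite{Gr} proved an approximation theorem which settles
the case of equations over the ring $\Fq[\![t]\!]$;
\item Denef and Schoutens \cite{DS} deduced from resolution of
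singularities that the existential theory of $\Fq\Lt$, with a constant
for $t$, is decidable; their hypothesis was weakened in \cite{ADF}, and
removed for sentences with few quantifiers in \cite{AF26};
\item Anscombe and Fehm \cite{AF16} proved unconditionally that the
existential theory without the constant $t$ is decidable, and more
generally that the existential theory of an equicharacteristic henselian
nontrivially valued field is determined by that of its residue field;
\item the same authors \cite{AF24} turned such transfer principles into
computable many-one reductions.
\end{itemize}
The arguments of \cite{AF16,AF24} rest on Kuhlmann's model theory of tame
fields \cite{Ku16} and on compactness. They bound neither the running
time of the algorithm nor the size of a solution. As far as we know, no
such bound has been given.

Resolution of singularities does not provide a good one either. It has very
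recently been announced in large characteristic by Perry and Schreieder
\cite{PS}, who also report an anonymous formal proof in every positive
characteristic. However, already in characteristic zero, the complexity
estimate of \cite{BGMW} for Hironaka's algorithm climbs the Grzegorczyk
hierarchy with the dimension. We make no use of resolution.

In this paper we prove that the problem decided by Anscombe and Fehm has
elementary complexity. Consider a system of equations and valuation
inequalities of degree $d$ in $n$ variables, with coefficients in a
perfect field $k$. Theorem \ref{th:main} says that if it has a solution in
$k\Lt$, then it has one whose coordinates are roots of polynomials in
$k[t,T]$ of degree $(2d)^{2^{O(n)}}$. The bound depends neither on $k$ nor
on its characteristic. Consequently, the existential theory of any
equicharacteristic henselian nontrivially valued field reduces in doubly
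exponential time to that of its residue field (Theorem
\ref{th:reduction}), and the existential theory of $\Fq\Lt$ lies in
$2$-NEXPTIME (Corollary \ref{cor:Fq}). As in \cite{AF16}, the element $t$
is not allowed in the coefficients.

Section \ref{sec:small} describes the difficulties and gives precise
statements. A solution defines a valuation with residue field $k$ on a
function field, and the proof consists in moving this valuation to a
simple one.

In Section \ref{sec:forks}, we move it along one analytic curve at a time,
until its rational rank is maximal. The central result is Lemma
\ref{lem:main}. It shows that the points where the motion has to stop are
detected by functions of polynomially bounded degree, however wild the
ramification is.

In Section \ref{sec:rank}, we treat valuations of maximal rational rank by
counting lattice points, and we prove Theorem \ref{th:main}. Section
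\ref{sec:decide} derives the algorithms. Appendix \ref{sec:degrees}
collects the standard degree estimates that we need.

\section{Small solutions}
\label{sec:small}

Throughout the paper, $k$ is a perfect field and $\ord$ is the $t$-adic
valuation of $k\Lt$, with $\ord 0=+\infty$. All constants implied by the
notation $O(\cdot)$ are absolute.

\subsection{Two difficulties}
\label{ssec:difficulties}

\subsubsection*{Large orders.}

A search through truncated series can only terminate if the orders of the
unknowns are bounded in advance. These orders may be large. Every solution of
\begin{equation}
\label{eq:lower}
x_1\neq 0,\qquad \ord x_1<0,\qquad x_{i+1}=x_i^d \quad (1\le i<n)
\end{equation}
has a pole of order at least $d^{\,n-1}$ in its last coordinate.

\subsubsection*{Wild ramification.}

A natural way to simplify a solution is to move it along a curve until it
comes near a special point, such as a zero of a Jacobian. In
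characteristic zero there are enough such points: by the Hurwitz formula,
a function with at least two poles on a smooth projective curve has a
critical point away from its poles. In characteristic $p$ this fails. The
function $\theta^p+\theta^{-1}$ on the $\theta$-line has two poles, and its
differential $-\theta^{-2}d\theta$ vanishes nowhere. We shall therefore need a
replacement for Jacobians.

\subsection{Statements}

\begin{deftn}
\begin{itemize}
\item Two points $\ba,\ba'\in k\Lt^n$ are \emph{$d$-equivalent} if, for all
polynomials $f,g$ in $n$ variables over $k$ of degree at most $d$,
\[
\ord f(\ba)\le \ord g(\ba)\iff \ord f(\ba')\le\ord g(\ba').
\]
\item A series $a\in k\Lt$ has \emph{complexity at most $B$} if
$P(t,a)=0$ for some nonzero $P\in k[t,T]$ of total degree at most $B$.
\end{itemize}
\end{deftn}

Taking $f=0$ shows that $d$-equivalent points satisfy the same equations
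of degree at most $d$. A series of complexity at most $B$ has order at
least $-B$, since its product with the leading coefficient of $P$ is
integral over $k[t]$.

\begin{theo}
\label{th:main}
There is an absolute constant $c$ such that, for every perfect field $k$
and all $n,d\ge1$, every point of $k\Lt^n$ is $d$-equivalent to a point
whose coordinates have complexity at most $(2d)^{2^{cn}}$.
\end{theo}

By an \emph{existential sentence of valued fields}, we mean a sentence
$\exists x_1\cdots\exists x_n\,\psi$, where $\psi$ is a Boolean combination
of conditions $v(f)\le v(g)$ and $f,g\in\Z[x_1,\dots,x_n]$ are written as sums
of monomials. Equations are again the case $f=0$. We denote the length of
a sentence $\varphi$ by $|\varphi|$.

\begin{theo}
\label{th:reduction}
There is an algorithm which, given an existential sentence of valued fields
$\varphi$ with $n$ variables and degrees at most $d$, computes in time
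$|\varphi|^{O(1)}(2d)^{2^{O(n)}}$ an existential sentence $\varphi^*$ of the
language of rings with the following property. An equicharacteristic henselian
nontrivially valued field satisfies $\varphi$ if and only if its residue
field satisfies $\varphi^*$.
\end{theo}

\begin{cor}
\label{cor:Fq}
The truth in $\Fq\Lt$ of an existential sentence $\varphi$ with coefficients
in $\Fq$ can be verified in nondeterministic time
$(|\varphi|\log q)^{O(1)}(2d)^{2^{O(n)}}$. In particular, this problem lies
in $2$-\emph{NEXPTIME}. It lies in \emph{NP} if $n$ is fixed and exponents
are written in unary.
\end{cor}

\begin{rem}
By \eqref{eq:lower}, the bound of Theorem \ref{th:main} cannot be lowered
below $d^{\,n-1}$. We do not know whether a singly exponential bound holds.
\end{rem}

\subsection{Degrees and valuations}
\label{ssec:notation}

Let $\X\subset\A^n_k$ be a geometrically integral closed subvariety of
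dimension $m\ge1$, whose projective closure has degree $\Delta$. Let
$F=k(\X)$, and let $x_1,\dots,x_n\in F$ be the coordinate functions. We write
$V_D\subset k[\X]$ for the image of the polynomials of degree at most $D$.
An element of $F$ has \emph{degree at most $h$}, for an integer $h\ge1$, if
it is a quotient of two elements of $V_h$.

Valuations on subfields of $F$ will be real-valued and trivial on $k$. A
valuation is \emph{rational} if its residue field is $k$. Elements with
$\Q$-linearly independent values are algebraically independent. Hence the
value group has rational rank at most $m$, and in particular is countable.

\section{Curves and forks}
\label{sec:forks}

Working on one curve at a time is the usual strategy in the theory of
valued function fields \cite{Ku16,Te}. The purpose of this section is to
carry it out with a polynomial loss in the degrees at each step.

\subsection{Analytic curves}

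Let $\Omega$ be an algebraically closed field, complete for a nontrivial
ultrametric absolute value, with residue field $\kappa$. Let $C$ be a smooth
connected projective curve over $\Omega$ and $C^\an$ its Berkovich
analytification. We use the following facts. The first two can be found
in \cite{BPR}; the third follows from the existence of compatible skeleta
for a finite morphism \cite{ABBR}.
\begin{enumerate}[(F1)]
\item At a point $\xi$ of type 2, the absolute value $|\cdot|_\xi$ on
$\Omega(C)$ has value group $|\Omega^\times|$, and its residue field is the
function field of a smooth projective curve $C_\xi$ over $\kappa$. The
directions at $\xi$ correspond to the points $b\in C_\xi(\kappa)$. All but
finitely many of them are represented by components $D_b$ of
$C^\an\setminus\{\xi\}$ which are open discs. Suppose that $|f|_\xi=1$, and
let $\bar f$ be the reduction of $f$. Then $-\log|f|$ has slope
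$\ord_b\bar f$ in the direction $b$. If $f$ has no pole in the disc $D_b$,
then it has exactly $\ord_b\bar f$ zeros there, and $f(\alpha)$ reduces to
$\bar f(b)$ for every $\alpha\in D_b(\Omega)$.
\item A point at which some function has a finite nonzero absolute value
outside $|\Omega^\times|$ is of type~3. Its residue field is $\kappa$.
\item Let $X:C\to\PP^1$ be nonconstant and $x\in\Omega$. Let $[x,\infty]$
be the segment of $(\PP^1)^\an$ formed by the discs with centre $x$, oriented
upwards by the radius. Its preimage is a finite graph, with vertices of type 1 or
2, whose edges map homeomorphically onto subsegments. Exactly one edge
starts from each point of $X^{-1}(x)$. At a point $\xi$ of type 2 above the
radius $|\pi|$, the upward directions correspond to the poles of the
reduction of $(X-x)/\pi$.
\end{enumerate}

\begin{deftn}
In the situation of (F3), a point $\xi$ of type 2 above $[x,\infty]$ is a
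\emph{fork} if the reduction of $(X-x)/\pi$ has at least two distinct poles
on $C_\xi$.
\end{deftn}

\subsection{Detecting forks}
\label{ssec:detect}

Suppose now that $k\subset\Omega$. Let $z=(z_1,\dots,z_{m-1})$, $x$ and $y$
be elements of $\Omega$ such that $z_1,\dots,z_{m-1},x$ are algebraically
independent over $k$ and $y$ is separable algebraic over $k(z,x)$. Put
$K=k(z)$ and $E=K(x,y)$. Let $G$ be the irreducible polynomial over $k$ with
$G(z,x,y)=0$, and let $\delta$ be its total degree.

The point $P=(x,y)$ is a smooth point of the plane curve $G(z,X,Y)=0$ over
$\Omega$. Let $C_0$ be the irreducible component through $P$, let
$\delta_0\le\delta$ be its degree, and let $C$ be its smooth projective
model. The function $X-x$ is a local parameter at $P$, so $X$ is
nonconstant on $C$. We thus have a $K$-embedding
\[
\iota:E\to\Omega(C),\qquad x\mapsto X,\quad y\mapsto Y,
\]
and $(\iota e)(P)=e$ for all $e\in E$. The \emph{size} of an element of
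$k[z,x,y]$ is the least total degree of a polynomial over $k$ that
represents it.

\begin{lem}
\label{lem:main}
For every fork $\xi\in C^\an$, there exists a quotient $M\in E^\times$ of two
elements of size $O(\delta^9)$ such that $|\iota M|_\xi=1$ and the reduction
of $\iota M$ is nonconstant on $C_\xi$.
\end{lem}

\begin{proof}
We use the osculating curves of $C_0$, in the sense of St\"ohr and Voloch
\cite{SV}. The element $M$ will be an invariant of these curves. If all the
invariants have constant reduction, we shall find too many automorphisms
of $C_\xi$.

\smallskip\noindent\emph{Step 1: an osculating function.}
Put $g=(\partial G/\partial Y)(z,x,y)\ne0$. By Lemma \ref{lem:taylor}, the branch
of $C_0$ at $P$ has a parametrization by power series $X(S)=x+g^2S$ and
$Y(S)$ over $k[z,x,y]$, such that the coefficient of $S^i$ in any monomial
of degree at most $\delta$ in $X(S),Y(S)$ has size at most $\delta+2\delta i$.

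These monomials span an $E$-subspace of $E[\![S]\!]$. Its dimension $r$ does
not change when scalars are extended to $\Omega$, so it is given by the
Hilbert function of $C_0$:
\[
r=\binom{\delta+2}2-\binom{\delta-\delta_0+2}2
 =\delta\delta_0+1-\frac{(\delta_0-1)(\delta_0-2)}2 .
\]
The nonzero elements of this space have $r$ distinct orders
$\nu_1<\dots<\nu_r=\nu$. By B\'ezout's theorem, a polynomial of degree at
most $\delta$ which is nonzero on $C$ has at most $\delta\delta_0$ zeros on
$C$. Together with $\nu\ge r-1$, this gives
\begin{equation}
\label{eq:nu}
\delta\delta_0/2<\nu\le\delta\delta_0 .
\end{equation}
Choose $r$ monomials forming a basis. The matrix of their coefficients of
$S^{\nu_1},\dots,S^{\nu_r}$ is invertible. Its cofactors along the row of
$S^\nu$ are the coefficients of a polynomial $u(X,Y)$ of degree at most
$\delta$ such that $u(X(S),Y(S))$ has order exactly $\nu$. These coefficients
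have size $O(\delta^5)$. Let $g'\in k[z,x,y]$ be the coefficient of $S^\nu$ in
$u(X(S),Y(S))$. With new variables $T$ and $H$, set
\[
R(T,H)=\Res_Y\big(G(z,x+H,Y),\;T-u(x+H,Y)\big)=\sum_{i,j}c_{ij}T^iH^j,
\]
where the second argument is given formal degree $\delta$ in $Y$. The leading
coefficient of $R$ in $T$ is, up to sign, a power of the leading coefficient of
$G(z,x+H,Y)$ in $Y$, so $R\neq0$. We have $i\le\delta$ and $j\le2\delta^2$, and
the $c_{ij}\in k[z,x,y]$ have size $O(\delta^6)$.

Let $\alpha\in C(\Omega)$ be a point where $X,Y$ are finite and
$\iota g,\iota g'$ do not vanish. Applying the homomorphism
$e\mapsto(\iota e)(\alpha)$ to the coefficients of $u$ and $R$ gives
polynomials $u_\alpha$ and $R_\alpha$ over $\Omega$. The same homomorphism
sends $(X(S),Y(S))$ to a parametrization of the branch at $\alpha$. Thus
$u_\alpha$ is a nonzero function on $C$ with a zero of order $\nu$ at
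$\alpha$, and
\begin{equation}
\label{eq:R}
R_\alpha\big(u_\alpha,\,X-X(\alpha)\big)=0\quad\text{in }\Omega(C).
\end{equation}

\smallskip\noindent\emph{Step 2: reduction.}
Let $\bar X$ be the reduction of $(X-x)/\pi$ at $\xi$. We discard finitely many
fibres of $\bar X$, so that every remaining point $b\in C_\xi(\kappa)$ has the
following properties:
\begin{itemize}
\item $\bar X(b)$ is finite, and the ramification index of $\bar X$ at $b$
equals the inseparable degree of $\bar X$;
\item $D_b$ is an open disc containing no pole of $X$ or $Y$, and no zero of
$\iota g$, of $\iota g'$ or of a nonzero $\iota c_{ij}$.
\end{itemize}
For each such $b$, choose $\alpha\in D_b(\Omega)$ and $\tau\in\Omega$ with
$|\tau|=|u_\alpha|_\xi$. Let $f_b\in\kappa(C_\xi)^\times$ be the reduction of
$u_\alpha/\tau$. Divide $R_\alpha(\tau T,\pi H)$ by a coefficient of largest
absolute value, and let $\bar R_b=\sum r_{ij}(b)T^iH^j\ne0$ be its reduction.
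By \eqref{eq:R},
\[
\bar R_b\big(f_b,\,\bar X-\bar X(b)\big)=0 .
\]
We restrict to an infinite set of points $b$ for which $\bar R_b$ has a fixed
support $J$.

Call $(n_{ij})\in\Z^J$ a \emph{relation} if $\sum n_{ij}\,(1,i,j)=0$. To a
relation we attach $M=\prod c_{ij}^{n_{ij}}$. The factors $\tau$, $\pi$ and the
normalizing coefficient cancel in this product. Therefore $(\iota M)(\alpha)$ has
absolute value $1$ and reduces to $\prod r_{ij}(b)^{n_{ij}}$. Since $\iota M$
has neither zeros nor poles in $D_b$, (F1) shows that $|\iota M|_\xi=1$, and
that its reduction $\bar M$ satisfies
\begin{equation}
\label{eq:Mbar}
\bar M(b)=\prod r_{ij}(b)^{n_{ij}} .
\end{equation}
By Cramer's rule, the relations with at most four nonzero entries, all of absolute
value $O(\delta^3)$, generate a subgroup of finite index in the group of all
relations. If $\bar M$ is nonconstant for one of them, the lemma is proved. We
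assume from now on that this is not so. Then $\bar M$ is constant for every
relation, and we shall reach a contradiction.

The relations are exactly the characters of $(\kappa^\times)^J$ that are trivial
on the subtorus $\{(\rho\lambda^i\mu^j)_{ij}:\rho,\lambda,\mu\in\kappa^\times\}$.
By \eqref{eq:Mbar}, the vectors $(r_{ij}(b))$ lie in a single coset of this
subtorus. Hence there are a nonzero $\bar R\in\kappa[T,H]$, independent of $b$,
and constants $\lambda_b,\mu_b\in\kappa^\times$ with
$\bar R\big(\lambda_bf_b,\mu_b(\bar X-\bar X(b))\big)=0$. After passing to an
infinite subset of the points $b$, we may replace $\bar R$ by one of its
irreducible factors. Let $Z$ be the smooth projective model of the curve
$\bar R=0$. We obtain nonconstant morphisms $\phi_b:C_\xi\to Z$ with
\begin{equation}
\label{eq:phi}
\phi_b^*T=\lambda_bf_b,\qquad \phi_b^*H=\mu_b\big(\bar X-\bar X(b)\big).
\end{equation}

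\smallskip\noindent\emph{Step 3: the maps $\phi_b$ are purely inseparable.}
(This includes the case of degree $1$.) Let $b'$ satisfy
$\phi_b(b')=\phi_b(b)$. By \eqref{eq:phi}, we have $\bar X(b')=\bar X(b)$, so
$b'$ has not been discarded. Ramification indices and inseparable degrees are
both multiplicative under composition, and the former are at least the latter.
They agree for $H\circ\phi_b$ at $b'$, so they agree for $\phi_b$ at $b'$. In
particular, $\phi_b$ has the same ramification index at $b$ and at $b'$, and
\eqref{eq:phi} gives $\ord_{b'}f_b=\ord_bf_b$.

By (F1), the function $u_\alpha$ then has as many zeros in $D_{b'}$ as in $D_b$,
hence at least $\nu$ in each. If $b'\ne b$, it has at least
$2\nu>\delta\delta_0$ zeros by \eqref{eq:nu}, which is impossible. So the fibre of
$\phi_b$ through $b$ is a single point, whose ramification index is the
inseparable degree. This proves the claim.

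\smallskip\noindent\emph{Step 4: the contradiction.}
By \eqref{eq:phi}, all the $\phi_b$ have the same degree $e=\deg\bar X/\deg H$.
Thus every $\phi_b^*$ maps $\kappa(Z)$ isomorphically onto the subfield of $e$-th
powers of $\kappa(C_\xi)$. Fix one of our points $b_0$. Then
$\phi_b=\sigma_b\circ\phi_{b_0}$ for a $\kappa$-automorphism $\sigma_b$ of $Z$, and
\[
\sigma_b^*H=\frac{\mu_b}{\mu_{b_0}}
\Big(H+\mu_{b_0}\big(\bar X(b_0)-\bar X(b)\big)\Big).
\]
As $\bar X(b)$ takes infinitely many values, the group of automorphisms $\sigma$
of $Z$ with $\sigma^*H\in\kappa^\times H+\kappa$ is infinite.

Since $\xi$ is a fork and $\phi_{b_0}$ is bijective, $H$ has at least two poles.
A subgroup of finite index fixes each of them. A curve of positive genus has only
finitely many automorphisms fixing a given point, so $Z\simeq\PP^1$. Choose a
coordinate $\theta$ on $Z$ such that $H$ has a pole of order $i\ge1$ at $\infty$
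and a pole of order $j\ge1$ at $0$. Our automorphisms have the form
$\theta\mapsto\lambda\theta$. Comparing the leading terms of $\sigma^*H$ and $H$
at the two poles gives $\lambda^i=\lambda^{-j}$. There are only finitely many such
$\lambda$, a contradiction.
\end{proof}

The hypothesis that $\xi$ is a fork cannot be dropped. If $k$ is finite, there
are only finitely many candidates for $M$, and each has nonconstant reduction at
only finitely many points of $C^\an$.

\subsection{Moving a rational valuation}

We return to the notation of Section \ref{ssec:notation}.

\begin{prop}
\label{prop:move}
Let $w$ be a rational valuation on $F$, and let $e_1,\dots,e_r\in F^\times$
$(r\ge1)$ have degree at most $d$ and positive value. Let
$z_1,\dots,z_{m-1},x$ be a transcendence basis of $F/k$, of degrees at most
$h_1,\dots,h_m$. Put $K=k(z)$ and $\Pi=2nd\Delta h_1\cdots h_m$.

Then there exist a rational valuation $w'$ on $F$ and an element
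$s\in F^\times$ of degree at most $\Pi^{O(1)}$ such that $w'=w$ on $K$,
$w'(e_i)>0$ for all $i$, and $w'(s)\notin\Q\cdot w(K^\times)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bezout}, $[F:K(x)]\le\Pi$. Let $E$ be the separable closure of
$K(x)$ in $F$, and $Q=[F:E]$. Then $F^Q\subset E$ and
$E=K(x)(x_1^Q,\dots,x_n^Q)$. Two distinct $K(x)$-embeddings of $E$ in an algebraic
closure agree on $\sum_j\lambda^jx_j^Q$ for at most $n$ values of
$\lambda\in K(x)$. Hence $y=\sum_jx^{lj}x_j^Q$ generates $E$ over $K(x)$ for some
$0\le l\le n\Pi^2$. This element has degree $\Pi^{O(1)}$. By Lemma
\ref{lem:bezout} again, the irreducible relation between $z$, $x$ and $y$ has degree
$\delta\le\Pi^{O(1)}$.

Let $\hat E$ be the completion of $E$ for $|\cdot|=\exp(-w)$, and let $\Omega$ be
the completion of an algebraic closure of $\hat E$. The group $|\Omega^\times|$ is
countable. The residue field of $\Omega$ is identified with the algebraic closure
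$\bar k$ of $k$ in $\Omega$. The absolute Galois group $\G$ of $\hat E$ acts on
$\Omega$ by isometries. An element of $\bar k$ fixed by $\G$ lies in $\hat E$,
because $k$ is perfect. It then lies in $k$, because $\hat E$ has residue field $k$.

Define $P$, $C$ and $\iota$ as in Section \ref{ssec:detect}. Since $\G$ fixes $P$,
it preserves the component $C_0$. So it acts semilinearly on $\Omega(C)$, fixing
$\iota(E)$ pointwise, and it acts on $C^\an$. Let $I$ be the path which starts
at $P$ and goes up in the graph $X^{-1}([x,\infty])$ until it first meets a fork or
a pole of $X$. By (F3), no choice is involved before the endpoint. Since $\G$ fixes
$P$ and every point of $[x,\infty]$, it fixes every point of $I$.

We claim that, for every $\zeta\in I$ of type 3,
\begin{equation}
\label{eq:rational}
w_\zeta:e\mapsto-\log|\iota e|_\zeta
\quad\text{is a rational valuation on $E$, equal to $w$ on $K$.}
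\end{equation}
The second assertion is clear. For the first, let $|\iota e|_\zeta\le1$. By (F2)
there is a unique $c\in\bar k$ with $|\iota e-c|_\zeta<1$. As $\G$ fixes $\zeta$
and $\iota e$, it fixes $c$, and so $c\in k$.

Next we find $s_0\in E^\times$, of degree $\Pi^{O(1)}$, such that $|\iota s_0|$ is
not constant on $I$. If $I$ ends at a pole of $X$, take $s_0=x$. Otherwise $I$
ends at a fork $\xi$. Let $M$ be given by Lemma \ref{lem:main}; it has degree
$\Pi^{O(1)}$. Let $b\in C_\xi(\bar k)$ be the direction of $I$ at $\xi$. If
$\bar M(b)$ is $0$ or $\infty$, take $s_0=M$ and apply (F1). If
$\bar M(b)=c\in\bar k^\times$, then (F1) shows that $|\iota M-c|$ is nonconstant
and smaller than $1$ on $I\setminus\{\xi\}$ near $\xi$. Points of type 3 are dense
in $I$, so \eqref{eq:rational} gives $c\in k$, and we take $s_0=M-c$.

Consider now the continuous functions $|\iota e|$ on $I$, for
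$e\in\{s_0,e_1^Q,\dots,e_r^Q\}$. Let $[P,\zeta_0]$ be the largest initial segment
on which they are all constant; it is not the whole of $I$. We have
$|\iota e_i^Q|<1$ at $P$, hence on a slightly longer segment $[P,\zeta_1]$. On
this longer segment one of our functions, say $|\iota s|$, is nonconstant. It
therefore takes a finite nonzero value outside the countable set
$|\Omega^\times|$, at some point $\zeta$, which is of type 3.

Let $w'$ be the unique extension of $w_\zeta$ to $F$. Its residue field is purely
inseparable over $k$, so $w'$ is rational. Finally $w'(s)$ lies outside the
$\Q$-vector space $\log|\Omega^\times|$, which contains $w(K^\times)$.
\end{proof}

\begin{cor}
\label{cor:move}
Let $w$ and $e_1,\dots,e_r$ be as in Proposition \ref{prop:move}. There exist an
integer $h$ with $d\le h\le(2nd\Delta)^{2^{O(m)}}$ and a rational valuation $w'$
on $F$, positive on each $e_i$, such that $w'(V_h\setminus\{0\})$ spans a
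$\Q$-vector space of dimension $m$.
\end{cor}

\begin{proof}
We may assume that $x_1,\dots,x_m$ is a transcendence basis. For
$j=1,\dots,m$, apply Proposition \ref{prop:move} to the current valuation, with
$z=(s_1,\dots,s_{j-1},x_{j+1},\dots,x_m)$ and $x=x_j$, and call $s_j$ the element
obtained. Its value shows that it is transcendental over $k(z)$, so $(z,s_j)$ is
again a transcendence basis. The values of $s_1,\dots,s_{j-1}$ do not change at
this step. At the end, the values of $s_1,\dots,s_m$ are thus linearly independent
over $\Q$. Initially $\Pi=2nd\Delta$, and each step replaces $\Pi$ by $\Pi^{O(1)}$.
\end{proof}

\section{Valuations of maximal rank}
\label{sec:rank}

In Sections \ref{ssec:group} and \ref{ssec:special}, $w$ is a rational valuation on
$F$ and $h$ is an integer such that $w(V_h\setminus\{0\})$ contains $\Q$-linearly
independent elements $\beta_1,\dots,\beta_m$. Knaf and Kuhlmann \cite{KnK} showed
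that such valuations can be uniformized. We need a quantitative substitute for their
theorem.

\subsection{Generating the value group}
\label{ssec:group}

Put $\ell=4m(m+\Delta)$, $D=\ell h$, $\Gamma=w(F^\times)$ and
$S=w(V_D\setminus\{0\})$. For each $\gamma\in S$, choose $f_\gamma\in V_D$ of value
$\gamma$. Since $w$ is rational, the $f_\gamma$ form a basis of $V_D$.

\begin{lem}
\label{lem:group}
\begin{enumerate}[(i)]
\item The set $S$ generates $\Gamma$, which is free of rank $m$.
\item The only valuation $w'$ on $F$ with $w'(f_\gamma)=\gamma$ for all
$\gamma\in S$ is $w$.
\item The determinant of any $m$ elements of $S$ in a basis of $\Gamma$ is at most
$\Delta D^m$ in absolute value.
\end{enumerate}
\end{lem}

\begin{proof}
We compare volumes, as in the theory of Newton--Okounkov bodies \cite{KK}. The group
$\Gamma'$ generated by $S$ is free of rank $m$. Let $\mathcal P$ be the convex hull
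of $S$ in $\Gamma'\otimes\R\simeq\R^m$, and normalize volumes so that $\Gamma'$ has
covolume $1$. Let $\Sigma$ be the simplex with vertices $0,\beta_1,\dots,\beta_m$.
Taking $\ell$-th powers of elements of $V_h$ shows that $\ell\Sigma\subset\mathcal P$.

The simplex $m\Sigma$ contains the parallelepiped spanned by the $\beta_i$, hence a
measurable fundamental domain for $\Gamma'$. The translates of this domain by the
elements of $S$ are disjoint and lie in
$\mathcal P+m\Sigma\subset(1+m/\ell)\mathcal P$. Since $|S|=\dim V_D$, Lemma
\ref{lem:hilbert} gives
\begin{equation}
\label{eq:vol}
\vol\mathcal P\ \ge\ \frac{\Delta D^m}{m!}
\Big(1-\frac\Delta D\Big)^{m}\Big(1+\frac m\ell\Big)^{-m}
\ \ge\ \frac{\Delta D^m}{m!}\Big(1-\frac{m(m+\Delta)}\ell\Big)
=\frac34\cdot\frac{\Delta D^m}{m!}.
\end{equation}

Let $S_N$ be the set of sums of $N$ elements of $S$. As $S$ contains $0$ and
generates $\Gamma'$, Khovanskii's theorem \cite{Kh} states that
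$|S_N|\sim N^m\vol\mathcal P$ when $N\to\infty$. For each element of $S_N$, choose
one product of $N$ of the $f_\gamma$ having that value. These products form a basis
of a subspace $W_N\subset V_{ND}$, because their values are distinct.

Let $g\in k[\X]$ be nonzero, say $g\in V_e$. The spaces $W_N$ and $gW_N$ both lie in
$V_{ND+e}$, whose dimension is asymptotic to $N^m\Delta D^m/m!$. By \eqref{eq:vol},
they intersect nontrivially for large $N$. So $g$ is a quotient of two nonzero
elements of $W_N$. This gives $w(g)\in\Gamma'$, and (i) follows. A valuation $w'$ as
in (ii) takes the same distinct values as $w$ on the basis of $W_N$. It therefore
agrees with $w$ on $W_N$, hence on $g$. This proves (ii). Finally,
$W_N\subset V_{ND}$ gives $\vol\mathcal P\le\Delta D^m/m!$, which implies (iii).
\end{proof}

\begin{rem}
Assertions (i) and (ii) are a form of tropical multiplicity one; compare
\cite{GRW}. The point here is that they hold for an explicit $D$.
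\end{rem}

\subsection{Specializing to Laurent series}
\label{ssec:special}

In this subsection, we call a quantity \emph{bounded} if its absolute value is at
most $(2h\Delta)^{(2m)^{O(1)}}$.

\begin{prop}
\label{prop:special}
There is a homomorphism of $k$-algebras $\psi:k[\X]\to k\Lt$, injective on $V_h$,
such that the series $\psi(x_1),\dots,\psi(x_n)$ have bounded complexity and, for all
$f,g\in V_h$,
\[
w(f)<w(g)\ \Longrightarrow\ \ord\psi(f)<\ord\psi(g).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a basis of $\Gamma$.}
Put $A=\Delta D^m$. By Lemma \ref{lem:group}, the $\beta_i$ generate a subgroup of
index at most $A$ in $\Gamma$, and the elements of $S$ have coordinates at most $A$
in absolute value with respect to the $\beta_i$. The Hermite normal form provides a
basis $\varepsilon_1,\dots,\varepsilon_m$ of $\Gamma$ whose coordinates with respect
to the $\beta_i$ lie in $[0,1]$. By Cramer's rule, the elements of $S$ have bounded
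coordinates in this basis.

Every class of $\Gamma$ modulo the $\beta_i$ contains a sum of at most $A$ elements
of $S$. So each $\varepsilon_j$ is such a sum plus a combination of the $\beta_i$ with
integer coefficients at most $A^2+1$ in absolute value. The corresponding Laurent
monomial $y_j$ in the $f_\gamma$ has value $\varepsilon_j$ and bounded degree. For
$\gamma=\sum n_j\varepsilon_j$, write $y^\gamma=\prod y_j^{n_j}$. For $\gamma\in S$ we
then have
\[
f_\gamma=y^\gamma(c_\gamma+z_\gamma),\qquad c_\gamma\in k^\times,\quad
z_\gamma\in F,\quad w(z_\gamma)>0 .
\]
The $z_\gamma$ can be written as fractions of bounded degree with a common
denominator.

\smallskip\noindent\emph{Step 2: a simple factor.}
Let $K_0=k(y_1,\dots,y_m)$. The $z_\gamma$ generate $F$ over $K_0$, and
$N=[F:K_0]$ is bounded by Lemma \ref{lem:bezout}. The fields $F$ and $K_0$ have the
same value group and the same residue field. By the generalized stability theorem
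\cite{Ku10}, a rational function field whose variables have $\Q$-linearly independent
values over a trivially valued field is defectless. Hence $F$ and $K_0$ have the same
henselization. It follows that $F/K_0$ is separable. Moreover, if we extend $w$ from
$K_0$ to an algebraic closure, then exactly one of the $K_0$-embeddings
$\sigma_1,\dots,\sigma_N$ of $F$ into it induces $w$ on $F$. By Lemma
\ref{lem:group}(ii), this embedding is the only one such that
$w(\sigma_iz_\gamma)>0$ for all $\gamma\in S$.

Introduce variables $T$ and $U=(U_\gamma)_{\gamma\in S}$, and set
\[
\Phi(T,U)=c\prod_{i=1}^N\Big(T-\sum_{\gamma\in S}U_\gamma\,\sigma_i(z_\gamma)\Big)
=\sum_{\lambda\in\Lambda}y^\lambda\,\Phi_\lambda(T,U).
\]
Here $c\in k[y]$ is chosen so that the coefficients of $\Phi$ lie in $k[y]$ and have
no common factor, $\Lambda\subset\Gamma$ is finite, and the
$\Phi_\lambda\in k[T,U]$ are nonzero. The $N$ linear factors are distinct. So, over
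the ground field $k(U)$, the polynomial $\Phi$ is the irreducible relation between
$y_1,\dots,y_m$ and $\sum U_\gamma z_\gamma$. By Lemma \ref{lem:bezout}, the elements
of $\Lambda$ have bounded coordinates.

Define the reduction of a nonzero polynomial over a valued field by first dividing by
a coefficient of least value. It is well defined and multiplicative up to scalars. The
reduction of $\Phi$ is $\Phi_{\lambda_0}$, where $\lambda_0=\min\Lambda$. Exactly one
linear factor of $\Phi$ has reduction $T$. Therefore
\begin{equation}
\label{eq:once}
T\text{ divides }\Phi_{\lambda_0}\text{ exactly once.}
\end{equation}

\smallskip\noindent\emph{Step 3: specialization.}
We look for a homomorphism $\omega:\Gamma\to\Z$ with $\omega(\gamma'-\gamma)\ge1$
whenever $\gamma<\gamma'$ in $S\cup\Lambda$. This is a system of linear inequalities
in $m$ unknowns, of rank $m$, with bounded integer coefficients. It has a real solution,
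namely a large multiple of the inclusion $\Gamma\subset\R$. Take a vertex of the
polyhedron of solutions and clear its denominator. By Cramer's rule, this gives an
integer solution $\omega$ for which the $\omega(\varepsilon_j)$ are bounded.

Define $\vartheta(y^\gamma)=t^{\omega(\gamma)}$. The exponents occurring in $c$ belong
to $\Lambda$, on which $\omega$ is injective, so $\vartheta(c)\ne0$. Thus $\vartheta$
is a $k$-algebra homomorphism from $k[y^{\pm1},1/c]$ to $k\Lt$. The elements
$\sigma_i(z_\gamma)$ are integral over this ring, being roots of specializations of
$\Phi/c$. We may therefore extend $\vartheta$ to them, with values in an algebraic
closure of $k\Lt$. We get
\[
\vartheta\Phi=\vartheta(c)\prod_{i=1}^N
\Big(T-\sum_\gamma U_\gamma\,\vartheta\sigma_i(z_\gamma)\Big).
\]
Since $\omega$ is increasing on $\Lambda$, the reduction of $\vartheta\Phi$ is again
$\Phi_{\lambda_0}$. By \eqref{eq:once}, there is exactly one index $i$ such that all the
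elements $\zeta_\gamma=\vartheta\sigma_i(z_\gamma)$ have positive order. The
corresponding linear factor is simple, and it is fixed by all automorphisms over
$k\Lt$, since these preserve $\ord$. The absolutely irreducible factors of an
irreducible polynomial are conjugate. So this linear factor is itself an irreducible
factor of $\vartheta\Phi$ over $k\Lt$, and all the $\zeta_\gamma$ lie in $k\Lt$.

The $f_\gamma$ generate the algebra $k[\X]$. Hence $\psi=\vartheta\sigma_i$ is a
homomorphism $k[\X]\to k\Lt$, with
$\psi(f_\gamma)=t^{\omega(\gamma)}(c_\gamma+\zeta_\gamma)$. As $\omega$ is increasing
on $S$, we have $\ord\psi(f)=\omega(w(f))$ for every nonzero $f\in V_D$. This gives the
assertions on $V_h$. Finally, if $x_j=\sum\mu_\gamma f_\gamma$ with $\mu_\gamma\in k$,
then $\psi(x_j)$ is a root of
\[
\vartheta\Phi\Big(T-\sum_\gamma\mu_\gamma c_\gamma t^{\omega(\gamma)},\
\big(\mu_\gamma t^{\omega(\gamma)}\big)_\gamma\Big)\in k[t^{\pm1},T].
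\]
The leading coefficient of this polynomial is $\vartheta(c)\ne0$, and all its exponents
are bounded.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $\ba\in k\Lt^n$, and let $\X$ be the variety given by Lemma \ref{lem:stratum}. Its
degree $\Delta$ is at most $(2d)^{2^{O(n)}}$. If $\dim\X=0$, then $\ba\in k^n$ and there
is nothing to prove, so we assume $m=\dim\X\ge1$. Evaluation at $\ba$ is injective on
$V_d$. Choose a basis $g_0,\dots,g_r$ of $V_d$ with
\begin{equation}
\label{eq:order}
\ord g_0(\ba)<\ord g_1(\ba)<\dots<\ord g_r(\ba)<\infty .
\end{equation}
Any point of $\X(k\Lt)$ that satisfies \eqref{eq:order} is $d$-equivalent to $\ba$.
Indeed, at such a point, the order of a nonzero $k$-linear combination of the $g_i$ is
that of the first $g_i$ occurring in it.

Since $\ba$ is a smooth point, some $m$ of the coordinates identify a neighbourhood of
$\ba$ in $\X(k\Lt)$ with an open subset of $k\Lt^m$. The field $k\Lt$ has infinite
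transcendence degree over $k$. We can thus move $\ba$ slightly, preserving
\eqref{eq:order}, so that these coordinates become algebraically independent. This
gives an embedding $F=k(\X)\to k\Lt$. Hence $\X$ is geometrically integral, and $F$ has
a rational valuation which is positive on the elements $e_i=g_i/g_{i-1}$.

Corollary \ref{cor:move} replaces this valuation by one of maximal rank, still positive
on the $e_i$, with $d\le h\le(2d)^{2^{O(n)}}$. Let $\psi$ be given by Proposition
\ref{prop:special}. The point $(\psi(x_1),\dots,\psi(x_n))$ lies on $\X$ and satisfies
\eqref{eq:order}, and its coordinates have complexity $(2d)^{2^{O(n)}}$. \qed

\section{Deciding existential sentences}
\label{sec:decide}

It remains to describe a point of bounded complexity by finitely many elements of $k$.
Let $B=(2d)^{2^{cn}}$, with $c$ an integer as in Theorem \ref{th:main}, and put
\[
L=ndB^n,\qquad N=L+dB+2B^2+1 .
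\]

\subsubsection*{Finite precision suffices.}

Let $\ba\in k\Lt^n$ have coordinates of complexity at most $B$, and let $f$ be a
polynomial over $k$ of degree at most $d$. The function field $k(t,\ba)$ has degree at
most $B^n$ over $k(a_j)$ for each $a_j\notin k$. So the pole divisor of $f(\ba)$ has
degree at most $L$, and therefore either $f(\ba)=0$ or $\ord f(\ba)\le L$. Moreover, if
$\tilde\ba\equiv\ba\pmod{t^N}$, then $\ord(f(\ba)-f(\tilde\ba))\ge N-dB>L$. For $f,g$ of
degree at most $d$, it follows that
\begin{equation}
\label{eq:trunc}
\ord f(\ba)\le\ord g(\ba)\iff
\min\big(\ord f(\tilde\ba),L+1\big)\le\min\big(\ord g(\tilde\ba),L+1\big).
\end{equation}

\subsubsection*{The sentence $\varphi^*$.}

Given $\varphi$, let $\varphi^*$ assert the existence of the coefficients of polynomials
$P_1,\dots,P_n$ in $t,T$ of total degree at most $B$, and of Laurent polynomials
$\tilde a_1,\dots,\tilde a_n$ with exponents in $[-B,N+2B^2)$, such that:
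\begin{enumerate}[(a)]
\item for each $j$, we have $\ord\frac{\partial P_j}{\partial T}(t,\tilde a_j)\le B^2$ and
$\ord P_j(t,\tilde a_j)\ge N+B^2$;
\item the quantifier-free part of $\varphi$ holds when each condition $v(f)\le v(g)$ is
replaced by the right hand side of \eqref{eq:trunc}.
\end{enumerate}
We add existential variables for the coefficients of all intermediate sums and products.
Conditions (a) and (b) then become Boolean combinations of polynomial equations that do not
depend on $k$. The sentence $\varphi^*$ can be written down in time polynomial in
$|\varphi|$ and $N$, and $N\le(2d)^{2^{O(n)}}$.

\begin{prop}
\label{prop:equiv}
For every perfect field $k$, the sentence $\varphi$ holds in $k\Lt$ if and only if
$\varphi^*$ holds in $k$. This remains true if $\varphi$ has coefficients in $k$.
\end{prop}

\begin{proof}
At a point of order at least $-B$, all Taylor coefficients of $P_j$ and of
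$\partial P_j/\partial T$ with respect to $T$ have order at least $-B^2$.

Suppose that $\varphi^*$ holds. By (a) and the inequality $N>2B^2$, the polynomial
\[
P_j(t,\tilde a_j+t^NT)\Big/\Big(t^N\frac{\partial P_j}{\partial T}(t,\tilde a_j)\Big)
\]
has coefficients in $k[\![t]\!]$, and is congruent to $T$ plus a constant modulo $t$. By
Hensel's lemma, $P_j$ has a root $a_j\in k\Lt$ with $a_j\equiv\tilde a_j\pmod{t^N}$. By (b)
and \eqref{eq:trunc}, the point $\ba$ is a witness for $\varphi$.

Conversely, suppose that $\varphi$ holds. By Theorem \ref{th:main}, it has a witness $\ba$
such that each $a_j$ is a root of an irreducible $P_j\in k[t,T]$ of degree at most $B$. We
have $\frac{\partial P_j}{\partial T}(t,a_j)\ne0$. Otherwise, differentiating
$P_j(t,a_j)=0$ would show that both partial derivatives vanish at $(t,a_j)$, hence
identically, which is impossible for an irreducible polynomial over a perfect field. By
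B\'ezout's theorem, the order of $\frac{\partial P_j}{\partial T}(t,a_j)$ is then at most
$B^2$. The truncations $\tilde a_j$ of the $a_j$ modulo $t^{N+2B^2}$ satisfy (a) by Taylor's
formula, and (b) by \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reduction}]
We use \cite[Corollary 1.2]{AF16}: two equicharacteristic henselian nontrivially valued
fields have the same existential theory as soon as their residue fields do. Let $(K,v)$ be
such a field, $k_0$ its residue field, and $k$ the perfect hull of $k_0$. The fields $k_0$
and $k$ satisfy the same existential sentences without parameters, since a power of
Frobenius sends any tuple from $k$ into $k_0$. Hence $(K,v)$ satisfies $\varphi$ if and only
if $k\Lt$ does. By Proposition \ref{prop:equiv}, this happens if and only if $\varphi^*$
holds in $k$, or equivalently in $k_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Fq}]
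Compute $\varphi^*$, guess values in $\Fq$ for its variables, and check them. The answer is
correct by Proposition \ref{prop:equiv}. The last two assertions follow because
$n\le|\varphi|$, while $d\le2^{|\varphi|}$ in general and $d\le|\varphi|$ for unary exponents.
\end{proof}

\appendix

\section{Degree estimates}
\label{sec:degrees}

We use B\'ezout's inequality in its usual forms, for which we refer to
\cite[Chapters 8 and 12]{Fu}. The first two lemmas use the notation of Section
\ref{ssec:notation}, and hold over any ground field.

\subsubsection*{Field extensions.}

\begin{lem}
\label{lem:bezout}
Let $f_0,\dots,f_m\in F$ have degrees at most $h_0,\dots,h_m$, and assume that
$f_1,\dots,f_m$ are algebraically independent. Then
$[F:k(f_1,\dots,f_m)]\le\Delta h_1\cdots h_m$. The irreducible relation between
$f_0,\dots,f_m$ has degree at most $\Delta h_0\cdots h_m$ in each variable.
\end{lem}

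\begin{proof}
Write $f_i=p_i/q_i$ with $p_i,q_i\in V_{h_i}$. Over $k(T_1,\dots,T_m)$, intersect $\X$ with
the hypersurfaces $p_i=T_iq_i$ for $1\le i\le m$. The open part where no $q_i$ vanishes is the
generic fibre of $(f_1,\dots,f_m)$. It is finite of degree $[F:k(f_1,\dots,f_m)]$ and lies in
the smooth locus of $\X$, so B\'ezout's inequality gives the first claim. If the relation
involves the $i$-th variable, then the $f_j$ with $j\ne i$ are algebraically independent, and
the degree in that variable is at most $[F:k(f_j:j\ne i)]$.
\end{proof}

\subsubsection*{Hilbert functions.}

\begin{lem}
\label{lem:hilbert}
We have $\dim V_D\sim\Delta D^m/m!$ as $D\to\infty$, and
$\dim V_D\ge\Delta(D-\Delta)^m/m!$ for all $D\ge\Delta$.
\end{lem}

\begin{proof}
The first claim is the definition of the degree. For the second, we may assume that $k$ is
algebraically closed. After a general linear change of coordinates, $x_1,\dots,x_m$ are
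algebraically independent and $x_{m+1}$ has degree $\Delta$ over $k(x_1,\dots,x_m)$. (If
$m=n$, then $\Delta=1$ and the claim is clear.) The products of $1,x_{m+1},\dots,
x_{m+1}^{\Delta-1}$ with the monomials of degree at most $D-\Delta$ in $x_1,\dots,x_m$ are then
linearly independent.
\end{proof}

\subsubsection*{Taylor expansions.}

\begin{lem}
\label{lem:taylor}
With the notation of Section \ref{ssec:detect}, put $g=(\partial G/\partial Y)(z,x,y)$ and
$X(S)=x+g^2S$. There is a power series $Y(S)$ over $k[z,x,y]$ with $Y(0)=y$ and
$G(z,X(S),Y(S))=0$. The coefficient of $S^i$ in a monomial of degree at most $\delta$ in
$X(S),Y(S)$ has size at most $\delta+2\delta i$.
\end{lem}

\begin{proof}
Dividing the equation $G(z,x+g^2S,y+gW)=0$ by $g^2$ gives
\[
W=\sum_{a\ge1\text{ or }b\ge2}g_{ab}\,S^aW^b,
\]
where $g_{ab}\in k[z,x,y]$ has size at most $\delta(2a+b-1)$. This determines
$W=\sum_{i\ge1}w_iS^i$ recursively, and by induction $w_i$ has size at most $\delta(2i-1)$.
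Set $Y(S)=y+gW$. The coefficients of $S^i$ in $X(S)$ and $Y(S)$ have size at most $1$ for
$i=0$ and at most $2\delta i$ for $i\ge1$. The lemma follows.
\end{proof}

\subsubsection*{Smooth strata.}

\begin{lem}
\label{lem:stratum}
Let $k$ be perfect and $\ba\in k\Lt^n$. There is an integral closed subvariety
$\X\subset\A^n_k$ of degree at most $(nd^n)^{2^n}$ such that $\ba$ is a smooth point of $\X$,
and such that every polynomial over $k$ of degree at most $d$ which vanishes at $\ba$
vanishes on $\X$.
\end{lem}

\begin{proof}
Let $\X_0$ be an irreducible component, containing $\ba$, of the zero locus of these
polynomials. Its degree $\Delta_0$ is at most $d^n$.

Suppose that $\ba$ is a singular point of an integral variety $\X_i$, of degree $\Delta_i$ and
codimension $r$. Over $\bar k$, the variety $\X_i$ is reduced and equidimensional; choose a
smooth point on it. General linear projections onto hypersurfaces give $r$ polynomials of degree
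at most $\Delta_i$ which vanish on $\X_i$ and have independent differentials at this point. Some
maximal minor of their Jacobian matrix is therefore not identically zero on $\X_i$. It has degree
at most $n\Delta_i$ and vanishes on the singular locus. Both $\X_i$ and its reduced singular locus
are defined over $k$, so by linear algebra there is a polynomial over $k$ with the same three
properties.

Let $\X_{i+1}$ be a component, containing $\ba$, of the zero locus of this polynomial on $\X_i$.
Then $\dim\X_{i+1}<\dim\X_i$ and $n\Delta_{i+1}\le(n\Delta_i)^2$. The process stops after at most
$n$ steps.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBR}
O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff,
\emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta},
Res. Math. Sci. \textbf{2} (2015).

\bibitem{ADF}
S.~Anscombe, P.~Dittmann and A.~Fehm,
\emph{Axiomatizing the existential theory of $\Fq\Lt$},
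Algebra Number Theory \textbf{17} (2023).

\bibitem{AF16}
S.~Anscombe and A.~Fehm,
\emph{The existential theory of equicharacteristic henselian valued fields},
Algebra Number Theory \textbf{10} (2016); arXiv:1501.04522.

\bibitem{AF24}
S.~Anscombe and A.~Fehm,
\emph{Interpretations of syntactic fragments of theories of fields},
arXiv:2312.17616.

\bibitem{AF26}
S.~Anscombe and A.~Fehm,
\emph{Existential fragments of theories of henselian valued fields},
arXiv:2601.17395.

\bibitem{BPR}
M.~Baker, S.~Payne and J.~Rabinoff,
\emph{On the structure of non-archimedean analytic curves},
Contemp. Math. \textbf{605} (2013).

\bibitem{BGMW}
E.~Bierstone, D.~Grigoriev, P.~Milman and J.~W{\l}odarczyk,
\emph{Effective Hironaka resolution and its complexity},
Asian J. Math. \textbf{15} (2011).

\bibitem{DS}
J.~Denef and H.~Schoutens,
\emph{On the decidability of the existential theory of $\mathbb F_p[\![t]\!]$},
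Fields Inst. Commun. \textbf{33} (2003).

\bibitem{Fu}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gr}
M.~J.~Greenberg,
\emph{Rational points in Henselian discrete valuation rings},
Publ. Math. IH\'ES \textbf{31} (1966).

\bibitem{GRW}
W.~Gubler, J.~Rabinoff and A.~Werner,
\emph{Skeletons and tropicalizations},
Adv. Math. \textbf{294} (2016).

\bibitem{KK}
K.~Kaveh and A.~G.~Khovanskii,
\emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and
intersection theory},
Ann. of Math. \textbf{176} (2012).

\bibitem{Kh}
A.~G.~Khovanskii,
\emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets},
Funct. Anal. Appl. \textbf{26} (1992).

\bibitem{KnK}
H.~Knaf and F.-V.~Kuhlmann,
\emph{Abhyankar places admit local uniformization in any characteristic},
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005).

\bibitem{Ku10}
F.-V.~Kuhlmann,
\emph{Elimination of ramification I: the generalized stability theorem},
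Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{Ku16}
F.-V.~Kuhlmann,
\emph{The algebra and model theory of tame valued fields},
J. Reine Angew. Math. \textbf{719} (2016).

\bibitem{PS}
A.~Perry and S.~Schreieder,
\emph{Resolution of singularities in large characteristic},
in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{SV}
K.-O.~St\"ohr and J.~F.~Voloch,
\emph{Weierstrass points and curves over finite fields},
Proc. London Math. Soc. \textbf{52} (1986).

\bibitem{Te}
M.~Temkin,
\emph{Inseparable local uniformization},
J. Algebra \textbf{373} (2013).

\end{thebibliography}

\end{document}
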